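\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}[section]

\newcommand{\CSK}{C_{\mathrm{SK}}}
\newcommand{\RCO}{R_{\mathrm{CO}}}
\newcommand{\cB}{\mathcal B}

\begin{document}

\title{A Short Proof of the Tightness Criterion for the\\ Partition Bound on Secret Key Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pathegama and Bhattacharya recently determined when the Csisz\'ar--Narayan partition bound equals the secret key capacity of every finite-alphabet source: there must be either two target terminals or at most two helpers. We give a short, self-contained proof of their theorem. With at most two helpers, one greedy pass through the terminals produces an optimal rate vector for omniscience. With two targets, sorting the terminals and applying the chain rule in both directions bounds the value of any fractional partition by an average over bipartitions. Both arguments apply directly to an arbitrary source, with no strict supermodularity, perturbation, or analysis of extreme points. For the remaining cases, we verify the known counterexamples directly.
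\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that $m\ge2$ terminals, indexed by $[m]=\{1,\dots,m\}$, observe independent repetitions of correlated finite-valued random variables (rvs) $X_1,\dots,X_m$, one component per terminal. After a public discussion, the terminals in a \emph{target} set $A\subseteq[m]$ must hold a common key that is concealed from anyone who hears the discussion. The other terminals, called \emph{helpers}, may speak but need not learn the key. The best possible key rate is the \emph{secret key capacity} $\CSK(A)$.

Following the two-terminal results of Maurer \cite{maurer} and of Ahlswede and Csisz\'ar \cite{ac}, Csisz\'ar and Narayan \cite{cn} expressed $\CSK(A)$ through a linear program (LP) for the problem of \emph{communication for omniscience} (CO). They also derived an upper bound on $\CSK(A)$ that involves only ordinary partitions of $[m]$. This \emph{partition bound} is exact when there are no helpers \cite{chan,cz}, and for pairwise independent networks with two targets \cite{pin}. On the other hand, Chan \cite{chan} found a source with three targets and three helpers for which it is not exact.

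Pathegama and Bhattacharya \cite{pb} completed the picture by showing that the bound is exact for all sources precisely when $|A|\in\{2,m-2,m-1,m\}$. Their proof, the only one of the full theorem that we know, first assumes that conditional entropy is strictly supermodular. A sequence of lemmas then describes the supports of optimal solutions of the LP, and a separate construction for each of the four values of $|A|$ shows that an extreme optimal solution comes from a partition. Finally, the assumption is removed by perturbing the source and passing to a limit.

We replace all of this by two direct arguments, neither of which examines an optimal solution of the LP.

The first handles zero, one, and two helpers at once. We assign rates greedily, taking the helpers last. Each step makes some constraint tight, and tight sets that share a target can be merged. After discarding at most one of these sets, no helper lies in two of them, so merging ends in a partition. The recursion is the version of Edmonds' greedy algorithm \cite{edmonds} that computes a Dilworth truncation \cite{fujishige}, and it has been used for omniscience without helpers in \cite{milo,ding}. The merging of tight sets is standard and appears in \cite{chan}. What we add is that the method survives two helpers. The discarding step has a counterpart in \cite{pb}, where the proof branches on whether some set in the support omits both helpers.

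The second argument handles two targets. A fractional partition determines an ordering of the terminals from one target to the other, and its value is at most an average of the values of the $m-1$ cuts of that ordering. The ingredients are the chain rule along an ordering, as used by Madiman and Tetali \cite{mt}, and the decomposition of a vector into level sets \cite{lovasz}, familiar from proofs of min--max theorems for two submodular functions \cite{edmonds,frank}. Dividing the weights among the targets and sorting each share also underlies the algorithm of \cite{helpers}. With two targets the two orders are reverses of each other, and this is what yields bipartitions.

The counterexamples are those of \cite{chan,pb}. We include a complete verification, so that beyond basic properties of entropy, the only result we quote is the LP characterization of \cite{cn}.

\subsection*{Layout of this paper}

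Section~\ref{sec:prelim} recalls the LP and the partition bound, and Section~\ref{sec:main} states the theorem. Tightness is proved in Section~\ref{sec:proofs}, and the counterexamples are checked in Section~\ref{sec:counter}. Section~\ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $2\le|A|\le m$ throughout. For $S\subseteq[m]$, write $S^c=[m]\setminus S$ and $X_S=(X_j:j\in S)$. For $R\in\mathbb R^m$, write $R(S)=\sum_{j\in S}R_j$. Mutual information is denoted by $I(\cdot\wedge\cdot)$. We use the chain rule, the fact that conditioning cannot increase entropy, and their consequence, submodularity:
\[
H(X_S)+H(X_T)\ge H(X_{S\cup T})+H(X_{S\cap T}).
\]

\subsection*{Secret key agreement and communication for omniscience}

Terminal $j$ observes the component $X_j^n$ of $n$ independent copies of the finite-valued source $X_{[m]}$. The public communication $F$ is a finite sequence of broadcast messages, each a function of its sender's observation and of the earlier messages. An rv is \emph{recoverable} if every target $j\in A$ can compute it from $(X_j^n,F)$ with error probability tending to zero as $n\to\infty$.

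\begin{definition}
The \emph{secret key capacity} $\CSK(A)$ is the supremum of $\liminf_n\frac1n\log|\mathcal K_n|$ over all sequences of protocols and recoverable keys $K=K(X_{[m]}^n)\in\mathcal K_n$ such that $\log|\mathcal K_n|-H(K\,|\,F)\to0$. The \emph{minimum CO rate} $\RCO(A)$ is the infimum of $\limsup_n\frac1n\log|\mathcal F_n|$, where $\mathcal F_n$ is the range of $F$, over all sequences of protocols that make $X_{[m]}^n$ recoverable.
\end{definition}

\subsection*{The LP characterization and the partition bound}

Let $\cB(A)$ be the family of nonempty sets $B\subseteq[m]$ with $A\nsubseteq B$. A \emph{fractional partition} is a vector $\lambda=(\lambda_B:B\in\cB(A))$ of nonnegative weights with $\sum_{B\ni j}\lambda_B=1$ for each $j\in[m]$. The set of these vectors is denoted by $\Lambda(A)$.

\begin{theorem}[Csisz\'ar and Narayan \cite{cn}]\label{thm:cn}
We have $\CSK(A)=H(X_{[m]})-\RCO(A)$, and
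\begin{align}
\RCO(A)
&=\min\bigl\{R([m]):R\in\mathbb R^m,\ R(B)\ge H(X_B\,|\,X_{B^c})\text{ for all }B\in\cB(A)\bigr\}\label{eq:primal}\\
&=\max_{\lambda\in\Lambda(A)}\ \sum_{B\in\cB(A)}\lambda_BH(X_B\,|\,X_{B^c}).\label{eq:dual}
\end{align}
\end{theorem}

The programs \eqref{eq:primal} and \eqref{eq:dual} are dual to each other. The following consequence gives both the partition bound and the counterexamples.

\begin{lemma}\label{lem:cover}
Let $S_1,\dots,S_k$ be distinct proper subsets of $[m]$, each meeting $A$, such that every terminal lies in exactly $d$ of them. Then
\[
\CSK(A)\le\frac1{k-d}\Bigl(\sum_{i=1}^kH(X_{S_i})-d\,H(X_{[m]})\Bigr).
\]
\end{lemma}

\begin{proof}
The sets are proper, so $d<k$. Their complements belong to $\cB(A)$ and cover each terminal $k-d$ times. Giving each complement the weight $1/(k-d)$ therefore defines a fractional partition. Substitute it into \eqref{eq:dual} and use $H(X_{S^c}\,|\,X_S)=H(X_{[m]})-H(X_S)$.
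\end{proof}

\begin{definition}
Let $\Pi(A)$ be the set of partitions of $[m]$ into two or more blocks, each meeting $A$. The \emph{partition bound} is
\begin{equation}\label{eq:gamma}
\gamma=\min_{\pi\in\Pi(A)}\frac1{|\pi|-1}\Bigl(\sum_{S\in\pi}H(X_S)-H(X_{[m]})\Bigr)
=\min_{\pi\in\Pi(A)}\frac1{|\pi|-1}D\Bigl(P_{X_{[m]}}\,\Big\|\,\prod_{S\in\pi}P_{X_S}\Bigr).
\end{equation}
\end{definition}

Taking $d=1$ in Lemma~\ref{lem:cover} gives
\begin{equation}\label{eq:upper}
\CSK(A)\le\gamma.
\end{equation}

\section{Main Results}\label{sec:main}

\begin{theorem}[Pathegama and Bhattacharya \cite{pb}]\label{thm:main}
Let $A\subseteq[m]$ with $2\le|A|\le m$. If $|A|\in\{2,m-2,m-1,m\}$, then $\CSK(A)=\gamma$ for every finite-alphabet source. Otherwise, that is, if $3\le|A|\le m-3$, some finite-alphabet source has $\CSK(A)<\gamma$.
\end{theorem}

The second assertion is Proposition~\ref{prop:counter}. By Theorem~\ref{thm:cn} and \eqref{eq:upper}, the first follows from the next statement.

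\begin{proposition}\label{prop:co}
If $|A|\ge m-2$ or $|A|=2$, then $\RCO(A)\le H(X_{[m]})-\gamma$.
\end{proposition}

\begin{remark}
Let $\pi$ attain the minimum in \eqref{eq:gamma}. The fractional partition with weight $1/(|\pi|-1)$ on the complement of each block has value $H(X_{[m]})-\gamma$ in \eqref{eq:dual}. Proposition~\ref{prop:co} shows that it is optimal, which is the omniscience form of the theorem in \cite{pb}.
\end{remark}

\section{Proofs of tightness}\label{sec:proofs}

\subsection{\texorpdfstring{$|A|\ge m-2$}{|A| >= m-2}}\label{sec:greedy}

\begin{proof}[Proof of Proposition~\ref{prop:co} for $|A|\ge m-2$]
Number the terminals so that the targets come first. Then only $m-1$ and $m$ can be helpers. Put $g(S)=H(X_S)-\gamma$, a submodular function, and define, for $j=1,\dots,m$ in turn,
\begin{equation}\label{eq:greedy}
R_j=\min\bigl\{g(S)-R(S\setminus\{j\}):\ j\in S\subseteq[j],\ S\cap A\ne\emptyset\bigr\}.
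\end{equation}
The set $S=[j]$ is always allowed. Let $S_j$ be a minimizer. Applying \eqref{eq:greedy} with $j=\max S$ shows that
\begin{equation}\label{eq:feasible}
R(S)\le g(S)\qquad\text{for every $S$ that meets $A$}.
\end{equation}
Call $S$ \emph{tight} if it meets $A$ and $R(S)=g(S)$. Each $S_j$ is tight. If two tight sets $S$ and $T$ share a target, then \eqref{eq:feasible} applies to $S\cap T$ and gives
\[
R(S\cup T)=g(S)+g(T)-R(S\cap T)\ge g(S)+g(T)-g(S\cap T)\ge g(S\cup T),
\]
so $S\cup T$ is tight as well.

Take the list $S_1,\dots,S_m$, and discard $S_{m-1}$ if $m-1\in S_m$. Since $j\in S_j\subseteq[j]$, the remaining sets cover $[m]$, and each of $m-1$ and $m$ lies in exactly one of them. As long as two sets in the list overlap, replace them by their union. Throughout this process every helper lies in exactly one set, so every overlap consists of targets, and the sets stay tight. We end with a partition $\pi$ of $[m]$ into tight sets. Hence
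\[
R([m])=\sum_{S\in\pi}H(X_S)-|\pi|\gamma\ge H(X_{[m]})-\gamma=g([m]),
\]
where the inequality is trivial if $|\pi|=1$ and follows from \eqref{eq:gamma} otherwise. Together with \eqref{eq:feasible}, this gives $R([m])=g([m])$.

For $B\in\cB(A)$, the set $B^c$ meets $A$, and so
\[
R(B)=R([m])-R(B^c)\ge g([m])-g(B^c)=H(X_B\,|\,X_{B^c}).
\]
Thus $R$ is feasible in \eqref{eq:primal}, and its sum is $H(X_{[m]})-\gamma$.
\end{proof}

\subsection{\texorpdfstring{$|A|=2$}{|A| = 2}}\label{sec:sort}

\begin{proof}[Proof of Proposition~\ref{prop:co} for $|A|=2$]
Let $A=\{1,m\}$ and fix any $\lambda\in\Lambda(A)$. Let $p_j$ be the total weight of the sets that contain both $1$ and $j$. The sets that contain $j$ but not $1$ then have total weight $1-p_j$. We have $p_1=1$, and $p_m=0$ because no set in $\cB(A)$ contains both targets. Renumber the helpers so that
\[
1=p_1\ge p_2\ge\dots\ge p_m=0.
\]
The numbers $w_k=p_k-p_{k+1}$, $1\le k\le m-1$, are nonnegative and sum to one. Moreover, $p_j=\sum_{k\ge j}w_k$ and $1-p_j=\sum_{k<j}w_k$.

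Put $u_j=H(X_j\,|\,X_{j+1},\dots,X_m)$ and $v_j=H(X_j\,|\,X_1,\dots,X_{j-1})$. Expand $H(X_B\,|\,X_{B^c})$ by the chain rule, in decreasing or in increasing order of the indices, and drop the surplus conditioning. This gives
\[
H(X_B\,|\,X_{B^c})\le\sum_{j\in B}u_j
\qquad\text{and}\qquad
H(X_B\,|\,X_{B^c})\le\sum_{j\in B}v_j.
\]
Using the first bound when $1\in B$ and the second when $1\notin B$, we obtain
\begin{align*}
\sum_{B\in\cB(A)}\lambda_BH(X_B\,|\,X_{B^c})
&\le\sum_{j=1}^m\bigl(p_ju_j+(1-p_j)v_j\bigr)
=\sum_{k=1}^{m-1}w_k\Bigl(\sum_{j\le k}u_j+\sum_{j>k}v_j\Bigr)\\
&=\sum_{k=1}^{m-1}w_k\Bigl(H(X_{[k]}\,|\,X_{[k]^c})+H(X_{[k]^c}\,|\,X_{[k]})\Bigr)\\
&=H(X_{[m]})-\sum_{k=1}^{m-1}w_k\,I(X_{[k]}\wedge X_{[k]^c}).
\end{align*}
Each bipartition $\{[k],[k]^c\}$ separates the two targets, so $I(X_{[k]}\wedge X_{[k]^c})\ge\gamma$ by \eqref{eq:gamma}. The value of $\lambda$ is therefore at most $H(X_{[m]})-\gamma$, and \eqref{eq:dual} finishes the proof.
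\end{proof}

\section{Counterexamples for \texorpdfstring{$3\le|A|\le m-3$}{3 <= |A| <= m-3}}\label{sec:counter}

The source below is Chan's \cite{chan}, written in terms of three bits as in \cite{helpers}, with terminals duplicated as in \cite{pb}. The six sets in the proof are the complements of the tight constraints found in \cite{chan}, and the count of block entropies is from \cite{pb}.

\begin{proposition}\label{prop:counter}
If $3\le|A|\le m-3$, there is a source with binary components for which $\CSK(A)\le3/4$ and $\gamma=1$.
\end{proposition}

\begin{proof}
Split $A$ into nonempty sets $A_1,A_2,A_3$, and split $A^c$ into nonempty sets $D_1,D_2,D_3$. Let $Y_1,Y_2,Y_3$ be independent uniform bits. For $\{i,j,l\}=\{1,2,3\}$, let every terminal in $D_i$ observe $Y_i$, and let every terminal in $A_i$ observe $Y_j\oplus Y_l$. Then $H(X_{[m]})=3$.

The three sets $A_i$ have entropy $1$ each, and the three sets $A_i\cup D_j\cup D_l$ have entropy $2$ each. Every terminal lies in exactly two of these six sets, so Lemma~\ref{lem:cover} gives
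\[
\CSK(A)\le\frac{3\cdot1+3\cdot2-2\cdot3}{6-2}=\frac34.
\]

Now let $\pi\in\Pi(A)$. Each block contains a target and so has entropy at least $1$. A block that also contains a helper observes two distinct nonzero linear forms in the bits, and so has entropy at least $2$. If only one block contains helpers, its entropy is $3$. Whether the helpers occupy one block or several, it follows that $\sum_{S\in\pi}H(X_S)\ge|\pi|+2$. Hence $\gamma\ge1$, and the partition $\{A_1,A_1^c\}$ attains this value.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The example shows where the greedy argument stops. Take $m=6$, $A_i=\{i\}$, and $D_i=\{i+3\}$. The recursion \eqref{eq:greedy} returns $R=(0,0,0,1,0,0)$, with $S_5=\{3,4,5\}$ and $S_6=\{2,4,6\}$. Both sets are needed to cover the terminals. They meet only in the helper $4$, and their union is not tight.
\end{remark}

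\section{Conclusion}\label{sec:conclusion}

The positive cases of Theorem~\ref{thm:main} hold for two elementary reasons. With at most two helpers, the greedy sets can be pruned so that they overlap only in targets. With two targets, a single ordering of the terminals, read in its two directions, serves both. In the first case, once $\gamma$ is known, \eqref{eq:greedy} also gives an explicit optimal rate vector.

Section~\ref{sec:proofs} applies unchanged to the programs \eqref{eq:primal} and \eqref{eq:dual} when entropy is replaced by any submodular function $h$ with $h(\emptyset)=0$, and $H(X_S\,|\,X_T)$ by $h(S\cup T)-h(T)$. Indeed, the chain rule is then a telescoping sum, and dropping conditioning is an instance of submodularity. The same proof therefore covers the conditional and differential entropies used for the private key and Gaussian extensions in \cite{pb}.

\end{document}
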